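\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact Airy representation and convergent resummation of one-step terms\\ in photon trident and double Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-step parts of photon trident and double Compton scattering in a locally constant field. We show that the complete longitudinal spectrum, exchange term included, is a single integral of $\Ai'$ against a weight that does not depend on $\chi$. The weight is analytic in a cut plane, and we find the end point of the cut exactly. It follows that the small-$\chi$ expansion is Borel summable, and we also prove that the large-$\chi$ expansion converges for every $\chi>0$. We then construct a linear Meijer-G resummation that uses only small-$\chi$ coefficients, has no fitted parameters, and converges geometrically and uniformly on $0<\chi<\infty$. The first term that survives the cancellation between the direct and exchange parts is obtained in closed form and is negative throughout the spectrum. The representation and the resummation extend to ordinary trident.
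\end{abstract}

\maketitle

\section{Introduction}

A particle with momentum $p$ in a laser field with strength $E$ and wave vector $k$ is characterized by $a_0=E/k_0$ and $\chi=a_0b_0$, where $b_0=kp$.\footnote{We set $m_e=c=\hbar=1$ and include the charge in $E$.} For large $a_0$ the field is locally constant (LCF). An $\mathcal{O}(\alpha^2)$ probability then consists of a two-step part of order $a_0^2$, which is what cascade simulations contain, and a one-step correction of order $a_0$; see~\cite{review} for a review. Three such processes have a single initial particle: trident, $e^-\to2e^-+e^+$~\cite{Baier,Ritus,KingRuhl}, double Compton scattering, $e^-\to e^-+2\gamma$~\cite{MorozovRitus,King}, and photon trident, $\gamma\to e^-+e^++\gamma$~\cite{MorozovNarozhnyi}. Each amplitude has two diagrams. Their squares give the direct part of the probability, and their interference gives the exchange part.

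The exchange part is the hard one. Dinu and Torgrimsson expressed it as a multiple lightfront-time integral for trident~\cite{DTtrident} and double Compton~\cite{DTcompton}. King and Fedotov wrote it, for trident, as a multiple integral over products of five Airy or Scorer functions~\cite{KingFedotov}. In~\cite{T} Torgrimsson obtained photon trident from double Compton by crossing, and showed that the leading small-$\chi$ cancellation between the direct and exchange one-step terms, found in~\cite{DTcompton}, occurs in both processes.

Ref.~\cite{T} also proposed to evaluate the one-step by resumming its small- and large-$\chi$ expansions, using Borel methods (cf.~\cite{CostinDunne,Thigh}) and new sums of Meijer-G functions inspired by~\cite{Mera,Alvarez}. These resummations work well in examples, but the evidence for them is empirical. Convergence of the large-$\chi$ series was suggested by its first eleven terms, and the nearest Borel singularity was located by a fit. The linear Meijer-G sum performed poorly when given small-$\chi$ coefficients, and the resummations that cover all $\chi$ required nonlinear root finding or a tuned parameter. Resummations of $\chi$ expansions have since been used for other quantities~\cite{review,Talpha}, but we know of no convergence proof for the one-step terms.

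Here we settle these questions at every interior point of the longitudinal spectrum. Our main result is the exact representation~\eqref{main} together with the analytic structure of its weight. The reason it exists is that, in suitable variables, the phase of the exchange term is a convex combination of the phases of the two direct terms.

We derive a common amplitude for the two processes in Sec.~\ref{defSec}. In Sec.~\ref{exactSec} we prove the representation, compute the leading small-$\chi$ term of the total one-step, and extend the argument to trident. Sec.~\ref{expSec} deals with the two expansions and Sec.~\ref{resumSec} with the resummation. Sec.~\ref{conclSec} contains our conclusions.

\section{Definitions and derivation}\label{defSec}

We take a constant crossed field of length $\Delta\phi$ in $\phi=kx$. The LCF result for a pulse follows from $a_0\Delta\phi\to\int\ud\phi\,\chi(\phi)/b_0$. Transverse vectors have components along the electric and magnetic axes, ${\bf k}=(k_E,k_B)$. With $t=a_0\phi$, the kinetic momentum along the fermion line is ${\bm\pi}(t)={\bf p}+t\,{\bf e}_E$.

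Longitudinal momenta are measured in units of $b_0$ and carry signs. The fermion line enters with $s_0$ and leaves with $s_2$, and the photons leave with $q_1$ and $q_2$. For double Compton $s_0=1$ and all four are positive. For photon trident, with electron and positron momenta $s_e$ and $s_p$,
\be
(s_0,s_2,q_1,q_2)=(-s_p,\;s_e,\;-1,\;1-s_e-s_p)\;.
\ee
All physical longitudinal momenta are fixed and nonzero. A bar denotes the diagram with the photons interchanged, so the intermediate momenta are $s_1=s_0-q_1$ and $\bar s_1=s_0-q_2$. In both processes
\be
r_1=\frac1{s_1}-\frac1{s_0}\;,\qquad r_2=\frac1{s_2}-\frac1{s_1}
\ee
and the corresponding $\bar r_1,\bar r_2$ are positive. We define
\be
r=r_1+r_2=\bar r_1+\bar r_2\;,\qquad r_*=\min(r_1,r_2,\bar r_1,\bar r_2)\;,\qquad x=\frac{\chi}{r}\;,\qquad \xi=x^{-2/3}\;,
\ee
\be
Q=q_1+q_2=rs_0s_2\;,\qquad u=q_1q_2\;,\qquad M=s_0s_2\sqrt{\frac{u}{s_0s_2}}\;,\qquad
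\mathcal N=\frac{\nu\alpha^2a_0\Delta\phi}{\pi|u|}\;.
\ee
Here $\nu=1/2$ for double Compton and $\nu=1$ for photon trident. Note that $M/Q>0$. As in~\cite{DTcompton,T}, $\mathbb P$ is the unpolarized probability per $\ud q_1\ud q_2$ or per $\ud s_e\ud s_p$.

We use two-component lightfront spinors~\cite{KS,BKS}. Let $K({\bf k})=k_E\sigma_2+k_B\sigma_3+\sigma_1$, and let $\hat\epsilon=\sigma_2$ or $\sigma_3$ for a photon polarized along $E$ or $B$. The Hamiltonian for evolution in $t$ is $K({\bm\pi})s^{-1}K({\bm\pi})/(2\chi)$. Emission of a photon $(q,{\bf l})$, with $s\to s'=s-q$, has the vertex
\be
\frac{\hat\epsilon K({\bm\pi})}{s}+\frac{K({\bm\pi}')\hat\epsilon}{s'}-\frac{2{\bm\epsilon}\cdot{\bf l}}{q}=\frac{\gamma}{ss'}\;,\qquad
\gamma=s'\hat\epsilon K({\bf k})+sK({\bf k})\hat\epsilon\;,\qquad {\bf k}={\bm\pi}-\frac{s}{q}{\bf l}={\bm\pi}'-\frac{s'}{q}{\bf l}\;.
\ee
Explicitly,
\be\label{vertices}
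\gamma_E=(s+s')k_E+iq(\sigma_3-k_B\sigma_1)\;,\qquad \gamma_B=(s+s')k_B+iq(k_E\sigma_1-\sigma_2)\;.
\ee
The propagator has a time-ordered and an instantaneous part~\cite{T}. With $t_{21}=t_2-t_1$, the unbarred diagram is
\be\label{diagram}
\frac{e^2}{4\chi^2}\int\ud t_1\ud t_2\left[\mathrm{sgn}(s_1)\theta(s_1t_{21})\frac{\gamma_2\gamma_1}{s_0s_1^2s_2}+2i\chi\delta(t_{21})\frac{\hat\epsilon_2\hat\epsilon_1}{s_1}\right]
\exp\bigg\{\frac{i}{2\chi}\sum_{j=1}^2r_j\int_0^{t_j}\!\ud t\,(1+{\bf k}_j^2)\bigg\}\;.
\ee

We introduce ${\bf V}=(V,Y)$ and ${\bf W}=(W,Z)$ by
\be\label{VW}
{\bf k}_1(t_1)={\bf V}-\frac{\bf W}{\eta}\;,\qquad {\bf k}_2(t_2)={\bf V}+\eta{\bf W}\;,\qquad \eta=\frac{q_1s_2}{M}\;,
\ee
and do the same in the barred diagram with $\bar\eta=-q_2s_2/M$. Since $\eta+1/\eta=Qs_1/M$, we have
\be
{\bf W}=\frac MQ\left(\frac{{\bf l}_1}{q_1}-\frac{{\bf l}_2}{q_2}+\frac{t_{21}}{s_1}{\bf e}_E\right)\;,
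\ee
and for the barred diagram the last term becomes $-t_{21}{\bf e}_E/\bar s_1$. At equal times $r{\bf V}={\bm\pi}_2/s_2-{\bm\pi}_0/s_0$ in both diagrams. Thus $Y$, $Z$ and the values $V_0$ and $w$ of $V$ and $W$ at $t_1=t_2=0$ are common to the two diagrams, and the time orderings become $W>w$ and $W<w$. The variable $w$, and the cubic phase it produces in the exchange term, have counterparts in the trident calculation of~\cite{KingFedotov}.

Because $\eta^2=r_1/r_2$, the numbers $(-1/\eta,\eta)$ with weights $(r_1/r,r_2/r)$ have mean $0$, second moment $1$ and third moment $\kappa=\eta-1/\eta$. The sum in the exponent of~\eqref{diagram} is therefore $r[\Psi+\kappa g(W)]$ minus its value at $(V_0,w)$, where
\be
\Psi=V\left(1+\frac{V^2}{3}+W^2+Y^2+Z^2\right)+2WYZ\;,\qquad g(W)=\frac{W^3}{3}+WZ^2\;.
\ee
Using $\ud t_1\ud t_2=|s_1|(Q/M)\ud V\ud W$ and dropping a common phase, the sum of the diagrams is $e^2r\mathcal M/(4\chi^2M)$, with
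\be\label{amplitude}
\mathcal M=\int\ud V\ud W\,e^{\frac{i\Psi}{2x}}\left[\theta(W-w)\,G\,e^{\frac{i\kappa}{2x}[g(W)-g(w)]}+\theta(w-W)\,\bar G\,e^{\frac{i\bar\kappa}{2x}[g(W)-g(w)]}+x\,\delta(W-w)\,C\right]\;,
\ee
\be
G=\frac{\gamma_2\gamma_1}{s_1}\;,\qquad C=2iM\left(\frac{\hat\epsilon_2\hat\epsilon_1}{s_1}+\frac{\hat\epsilon_1\hat\epsilon_2}{\bar s_1}\right)\;.
\ee
$\bar G$ follows from $G$ by interchanging the photons and letting ${\bf W}\to-{\bf W}$. Eq.~\eqref{amplitude} holds for both processes with the same step functions. We will need
\be\label{kappas}
\Delta:=\frac{\kappa-\bar\kappa}{2}=-\frac{Q^2}{2M}\neq0\;,\qquad \kappa+\bar\kappa=\frac{(q_1-q_2)(s_0+s_2)}{M}\;.
\ee

The phase space is $\nu/[4(2\pi)^6|u|]$ times two transverse integrals, which become $(uQ/M)^2\ud V_0\ud Y\ud w\,\ud Z$. A shift of $V_0$ translates all times, so this integral gives $a_0\Delta\phi$. Hence
\be\label{prob}
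\mathbb P=\frac{\mathcal N}{256\pi^3x^4}\int\ud Y\ud Z\ud w\,\|\mathcal M\|^2\;,\qquad
\langle A,B\rangle=\frac12\sum_{\epsilon_1,\epsilon_2}\mathrm{tr}\,A^\dagger B\;,\qquad\|A\|^2=\langle A,A\rangle\;.
\ee
Primes will denote the variables of the conjugate amplitude. Adjoints are taken for real arguments and then continued as polynomials.

The two-step is defined by ordering the mean times of the two steps~\cite{DTtrident,T}. For the unbarred diagram this replaces $\theta(W-w)\theta(W'-w)$ by $\theta(\frac{W+W'}2-w)$. What remains for the one-step is
\be\label{split}
\int\ud w\left[\theta(W-w)\theta(W'-w)-\theta\left(\frac{W+W'}{2}-w\right)\right]=-\frac{|W-W'|}{2}\;,
\ee
and the barred diagram gives the same factor. All other terms in~\eqref{prob} belong entirely to the one-step.

\section{Exact results}\label{exactSec}

We will show that the total one-step of either process is, for all $\chi>0$,
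\be\label{main}
\mathbb P_{\rm one}=\mathcal N\sqrt\xi\,F(\xi)\;,\qquad F(\xi)=\int_0^1\ud y\,\rho(y)\,\mathcal K(\xi,y)\;,\qquad
\mathcal K=-\frac{\Ai'\big(\xi(1-y)^{-1/3}\big)}{(1-y)^{2/3}}>0\;.
\ee
The weight $\rho(y)=\sum_n\rho_ny^n$ depends on the longitudinal momenta but not on $\chi$. It is analytic in $\mathbb C\setminus(-\infty,-y_*]$ and singular at $-y_*$, where
\be\label{ystar}
y_*=\left(\frac{r}{r-r_*}\right)^2-1\;.
\ee

\subsection{The exchange phase}

We rescale $V,W,Y,Z,w$ and the primed variables by $x^{1/3}$. This removes $x$ from~\eqref{amplitude}, except that the mass becomes $\sqrt\xi$, so that $\sigma_1\to\sqrt\xi\sigma_1$ in $K$. We put $V=v+\tau$ and $V'=v-\tau$, and in the exchange term $w=W'+\lambda(W-W')$. With $X=(v,Y,Z,W,W')$, Eqs.~\eqref{amplitude}, \eqref{prob} and~\eqref{split} give
\be\label{master}
\begin{split}
F=\frac{\|C\|^2}{64}\Ai_2(\xi)+\frac{1}{64\pi^3}\re\!\int\!\ud\tau\!\int_{W>W'}\!\!\ud^5X\,&e^{i(\xi\tau+\tau^3/3+\tau R^2)}
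\bigg\{\langle C,G\rangle e^{iU_0}+\langle\bar G',C\rangle e^{iU_1}\\
+(W-W')&\bigg[\int_0^1\!\ud\lambda\,\langle\bar G',G\rangle e^{iU_\lambda}-\frac{\langle G',G\rangle e^{iU_0}+\langle\bar G',\bar G\rangle e^{iU_1}}{2}\bigg]\bigg\}\;,
\end{split}
\ee
where
\be
R^2=v^2+Y^2+Z^2+\frac{W^2+W'^2}{2}\;,
\ee
\be
U_\lambda=\frac v2(W^2-W'^2)+(W-W')YZ+\frac\kappa2[g(W)-g(w)]+\frac{\bar\kappa}{2}[g(w)-g(W')]\;,
\ee
\be
\Ai_m(\xi)=\int\frac{\ud\tau}{2\pi}\left(\frac i\tau\right)^me^{i(\xi\tau+\tau^3/3)}\;,\qquad m\in\mathbb Z\;.
\ee
The $\tau$ contour is a horizontal line above the real axis. This is the $i\epsilon$ prescription of~\cite{DTcompton,T}. It makes~\eqref{master} absolutely convergent, so we may integrate in any order.

The function $g$ is strictly increasing and $W'\le w\le W$. Therefore
\be\label{convex}
U_\lambda=\vartheta U_0+(1-\vartheta)U_1\;,\qquad \vartheta=\frac{g(W)-g(w)}{g(W)-g(W')}\in[0,1]\;,
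\ee
and a bound on the direct phases is also a bound on the exchange phase. With $W_\pm=(W\pm W')/2$,
\be
U_0=W_-\left[2vW_++\kappa W_+^2+2YZ+\kappa Z^2\right]+\frac\kappa3W_-^3\;.
\ee
The quadratic form in brackets has eigenvalues $\eta$ and $-1/\eta$. Let $\Lambda$ be the one of larger modulus, so that $\kappa=\Lambda-1/\Lambda$. On the sphere $R=1$,
\be\label{Ubound}
|U_0|\le|\Lambda|W_-(1-W_-^2)+\frac{|\kappa|}{3}W_-^3\le\frac23\frac{\Lambda^2}{\sqrt{2\Lambda^2+1}}\;,
\ee
where the maximum is at $W_-^2=\Lambda^2/(2\Lambda^2+1)$. Since $1+\Lambda^{-2}=r/\max(r_1,r_2)$, the right-hand side equals $\frac23[r^2/\max(r_1,r_2)^2-1]^{-1/2}$. The same argument applies to $U_1$. Writing $X=R\Omega$ and using homogeneity, we conclude that
\be\label{cbound}
U_\lambda=c_\lambda(\Omega)R^3\;,\qquad |c_\lambda(\Omega)|\le c_*:=\frac{2}{3\sqrt{y_*}}\;.
\ee

\subsection{The weight function}\label{weightSec}

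We first collect some identities. By definition $\Ai_0=\Ai$ and $\Ai_m'=-\Ai_{m-1}$, and partial integration gives
\be\label{AiId}
\xi\Ai_m=\Ai_{m-2}-m\Ai_{m+1}\;,\qquad
\int_0^\infty\!\ud R\,R^{2n+1}\Ai_m(\xi+R^2)=\frac{n!}{2}\Ai_{m+n+1}(\xi)\;.
\ee
The Mellin transform of $\Ai$~\cite[\S9.10]{DLMF} extends in the same way to
\be\label{Mellin}
\int_0^\infty\ud\xi\,\xi^{s-1}\Ai_m(\xi)=\frac{\Gamma(s)}{3^{(s+m+2)/3}\,\Gamma\left(\frac{s+m+2}{3}\right)}\;.
\ee
It follows that, for $n\geq0$,
\be\label{An}
A_n(\xi):=\int_0^1\ud y\,y^n\mathcal K(\xi,y)=3^{n+1}n!\,\Ai_{3n+2}(\xi)\;,
\ee
because after a Mellin transform the $y$ integral is the Beta function $B(n+1,\frac{s+1}{3})$ and the two sides agree.

A trace of an even number of Pauli vectors is a real polynomial in their scalar products. Here these are ${\bf k}\cdot{\bf k}'+\xi$, ${\bf k}\cdot{\bm\epsilon}$ and ${\bm\epsilon}\cdot{\bm\epsilon}'$. If $h=0,1$ counts the factors of $C$, each trace under the integral in~\eqref{master} is thus $i^h$ times a real polynomial in $(\tau,X,\xi)$. It is homogeneous of degree $4-2h$ when $\xi$ is given degree two. Including the measure $R^4\ud R\,\ud\Omega$ and the factor $W-W'$, we obtain monomials $i^h\xi^j\tau^aR^b$ with
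\be
a+b+2j=9-3h\;,\qquad b\ge5-h\;.
\ee
Their coefficients are real continuous functions of $\Omega$. Up to a factor of $2\pi$, the $\tau$ and $R$ integrals of one monomial give
\be\label{ray}
I(c)=\xi^j\int_0^\infty\ud R\,R^b\,\Ai_{-a}(\xi+R^2)\cos\left[cR^3+\frac\pi2(a+h)\right]\;,\qquad c=c_\lambda(\Omega)\;.
\ee
The Airy function falls off as $\exp[-\frac23R^3+\mathcal O(R)]$. So $I(c)$ is analytic in the strip $|\im c|<2/3$, and for $|c|<2/3$ we may expand the cosine. Only powers $c^m$ with $m+a+h$ even occur, which means that $m+b$ is odd. Using~\eqref{AiId},
\be\label{raySeries}
I(c)=\frac12\sum_{n}(-1)^{n+b+j}\frac{(m+n+3-h)!}{m!}\,c^m\,\xi^j\Ai_{3n+2+2j}(\xi)\;,\qquad m=2n+7-2h-b\ge0\;.
\ee
We have $j\le2$, and the first identity in~\eqref{AiId} gives
\be\label{reduce}
\begin{split}
\xi\Ai_{3n+4}&=\Ai_{3n+2}-(3n+4)\Ai_{3n+5}\;,\\
\xi^2\Ai_{3n+6}&=\Ai_{3n+2}-(6n+10)\Ai_{3n+5}+(3n+6)(3n+7)\Ai_{3n+8}\;.
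\end{split}
\ee
By~\eqref{An}, the terms with $n\ge0$ sum to $\int_0^1\ud y\,\rho_I\mathcal K$, where
\be\label{rhoI}
\rho_I(y,c)=\frac16\sum_{n\ge0,\;m\geq0}(-1)^{n+b+j}\frac{(m+n+3-h)!}{m!\,n!}\,c^m\left(\frac y3\right)^n\beta_j\;,
\ee
\be
\beta_0=1\;,\qquad\beta_1=1-\frac{3n+4}{3n+3}y\;,\qquad\beta_2=1-\frac{6n+10}{3n+3}y+\frac{3n+7}{3n+3}y^2\;.
\ee

For each power of $y$ in $\beta_j$, the ratio of successive terms in~\eqref{rhoI} is $-9c^2y/4$ times a rational function of $n$ that tends to one. Hence $\rho_I$ is a finite sum of monomials in $c$ and $y$ times hypergeometric functions ${}_{p+1}F_p(-9c^2y/4)$. These continue analytically to all arguments outside $[1,\infty)$~\cite[\S16.2]{DLMF}. For $0\le y\le1$ and $|\im c|<2/3$ the argument avoids this cut. By the identity theorem, the representation of $I(c)$ therefore holds in the whole strip, and in particular for every real $c$.

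Now let $y$ be complex. By~\eqref{cbound}, $\rho_I(y,c_\lambda(\Omega))$ is analytic in $y\in\mathbb C\setminus(-\infty,-y_*]$ and jointly continuous in $(y,\lambda,\Omega)$. The remaining integrals over $\lambda$ and $\Omega$ have compact range, so they preserve this analyticity.

It remains to consider $n=-1$ in~\eqref{raySeries}, which occurs only for $h=0$ and $b=5$. By~\eqref{reduce} these terms add a polynomial to the weight, together with a multiple of $\Ai_{-1}=-\Ai'$. Since $(-1)^j=i^a$ for these monomials, the multiple is proportional to the square bracket in~\eqref{master} at $\tau=i$, $\xi=1$ and $X=0$. At this point ${\bf k}=(i,0)$ at all vertices of the amplitude, and~\eqref{vertices} becomes
\be\label{saddleVertices}
\gamma_E=2i\,\mathrm{diag}(s,s')\;,\qquad\gamma_B=-2q\,\mathsf N\;,\qquad \mathsf N=\begin{pmatrix}0&1\\0&0\end{pmatrix}\;.
\ee
With $\mathsf S=\mathrm{diag}(s_0,s_2)$, the polarizations $\epsilon_1\epsilon_2=EE,BB,EB,BE$ then give
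\be\label{G0}
G=\bar G=G_0:=-4\mathsf S\;,\quad0\;,\quad-4iq_2\mathsf N\;,\quad-4iq_1\mathsf N\;,
\ee
respectively. The bracket vanishes, and we have proved~\eqref{main} and the analyticity of $\rho$. The direct and exchange parts separately have the same representation plus opposite multiples of $\Ai'(\xi)$. Since~\eqref{G0} is a matrix identity, the leading cancellation found in~\cite{DTcompton,T} holds for each spin and polarization state.

\subsection{The end point of the cut}\label{sharpSec}

To show that $-y_*$ really is a singularity we estimate $\rho_n$ at large $n$. Consider a term with $h=0$ and trace $\mathcal P(\tau,X,\xi)$. In~\eqref{rhoI}, raising $b$ by one asymptotically gives a factor of $-2/(3c)$. Also $\beta_j\to(1-y)^j$, and an extra power of $y$ changes the coefficient of $y^n$ by a factor that tends to $-4/(9c^2)$. Summed over the monomials in $\mathcal P$, that coefficient is
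\be\label{largen}
\frac{(-1)^{n+1}(3n+5)!}{2\cdot3^{n+1}(2n+2)!\,n!}\,c^{2n+2}\left[\mathcal P\left(i,\frac{2\Omega}{3ic},1+\frac{4}{9c^2}\right)+\mathcal O\left(\frac1n\right)\right]\;,
\ee
uniformly for $c_*/2\le|c|\le c_*$. Smaller $|c|$ contribute exponentially less, and the terms with $h=1$ are smaller by a factor $\mathcal O(1/n)$.

The exchange term is also negligible. Let $\mu_n=\int\ud\Omega\,(c_0^{2n}+c_1^{2n})$. The bound~\eqref{Ubound} is attained, so $\mu_n^{1/n}\to c_*^2$. By~\eqref{convex}, values of $\lambda$ within $\delta$ of $0$ or $1$ contribute at most $2\delta\mu_n$ to $\int\ud\lambda\ud\Omega\,c_\lambda^{2n}$. On the remaining compact set $|c_\lambda|<c_*$, because $U_0-U_1=\Delta[g(W)-g(W')]$ vanishes only for $W=W'$, where $U_\lambda=0$. Since $\delta$ is arbitrary, the exchange integral is $o(\mu_n)$.

The large orders thus come from the maxima of $|c|$ in a direct term that contains $r_*$, say the unbarred one. It has $|\Lambda|>1$, since $\kappa\ne\bar\kappa$. Equality in~\eqref{Ubound} requires
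\be
W_+=\Lambda v\;,\qquad Z=\Lambda Y\;,\qquad v^2+Y^2=W_-^2/\Lambda^2\;,\qquad c=\tfrac23\Lambda W_-\;.
\ee
We insert these values in~\eqref{largen}, where now $\xi=(1+\Lambda^{-2})^2$. At the vertex with ${\bf k}={\bf V}+\Lambda{\bf W}$ we find ${\bf k}'={\bf k}$ and ${\bf k}^2=-\xi$. At the other vertex ${\bf k}=-{\bf k}'=(i\sqrt\xi,0)$. Using $\sum_\epsilon\hat\epsilon K\hat\epsilon=-2\sqrt\xi\sigma_1$, the polarization sum at the former vertex is $-4ss'\xi$ times the unit matrix. The trace therefore factorizes, and the other vertex contributes $4(s^2+s'^2-ss')\xi$, with its own $s$ and $s'$. So $\mathcal P$ is a nonzero constant on the set of maxima.

If both diagrams contain $r_*$, then $\kappa=-\bar\kappa$. By~\eqref{kappas} this means $q_1=q_2$ or $s_e=s_p$, and the two direct terms are equal by symmetry. In all cases we obtain
\be\label{radius}
\lim_{n\to\infty}|\rho_n|^{1/n}=\frac94c_*^2=\frac1{y_*}\;.
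\ee
Every other point on the circle $|y|=y_*$ is regular, so $-y_*$ is singular.

\subsection{Saddle-point approximation}\label{saddleSec}

For $\chi\ll1$ the kernel in~\eqref{main} is concentrated at $y=0$, and
\be\label{leading}
\mathbb P_{\rm one}=\frac{3\mathcal N}{2\sqrt\pi}\sqrt x\,e^{-\frac{2}{3x}}\left[\rho_0+\mathcal O(x)\right]\;.
\ee
To find $\rho_0$ we return to~\eqref{amplitude}, put $\varepsilon=\sqrt x$ and $V=i+\varepsilon v$, and rescale $W,Y,Z,w$ by $\varepsilon$. This gives $\mathbb P_{\rm one}=\mathcal Ne^{-2/(3x)}\mathcal T/(64\varepsilon)$, where $\mathcal T$ is a Gaussian average in which $v,W,v',W'$ have variance $1$ and $Y,Z$ have variance $1/2$. The remaining phases are real, so we can Taylor expand in $\varepsilon$ under the integrals. Comparison with~\eqref{leading} shows that $\mathcal T=96\rho_0\varepsilon^2/\sqrt\pi+\mathcal O(\varepsilon^4)$.

After the average over $v$, the unbarred diagram without its $w$-dependent phase is
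\be
H=G_0+\varepsilon\left[(W\partial_W+Y\partial_Y+Z\partial_Z)G+i\left(WYZ+\frac\kappa2g(W)\right)G_0\right]+\mathcal O(\varepsilon^2)\;,
\ee
with the derivatives taken at ${\bf V}=(i,0)$ and ${\bf W}=0$. The terms in $\mathcal T$ without $C$ are the average of
\be\label{T22}
-\frac{|W-W'|}{2}\langle H'-\bar H',H-\bar H\rangle+(W-W')\re\langle\bar H',H\rangle
+2\theta(W-W')\,\re\bigg[\langle\bar H',H\rangle\int_{W'}^W\!\ud w\left(e^{-i\varepsilon\Delta g(w)}-1\right)\bigg]\;.
\ee
Reflecting all variables shows that the middle term contains only odd powers of $\varepsilon$, so we can omit it.

Let $\varphi(w)$ be the unit Gaussian and $\Phi(w)=\int_{-\infty}^w\varphi$. Then $\int_w^\infty W\varphi=\varphi$ and $\int_w^\infty g\varphi=p\varphi$, with $p=(w^2+2)/3+Z^2$. We write $D_W=\partial_W(G-\bar G)$, and similarly $D_Y$ and $D_Z$. Expressing $|W-W'|$ as the integral over $w$ between $W'$ and $W$, the coefficient of $\varepsilon^2$ in $\mathcal T$ becomes the $w$ integral and $Y,Z$ average of
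\be\label{T2}
\begin{split}
&\varphi^2\|D_W+i\Delta pG_0\|^2-\Phi(1-\Phi)\|YD_Y+ZD_Z\|^2\\
+\,&\Delta g\varphi(2\Phi-1)\left[\im\langle G_0,D_W\rangle+\Delta p\|G_0\|^2\right]-\Delta^2g^2\Phi(1-\Phi)\|G_0\|^2\\
+\,&\varphi^2\|C\|^2+\re\big\langle C,\,2\varphi^2(D_W+i\Delta pG_0)+i\Delta g\varphi(2\Phi-1)G_0\big\rangle\;.
\end{split}
\ee
The first two lines come from the first and last terms in~\eqref{T22}, and the third line from the instantaneous term.

Partial integration gives $J_k:=\sqrt\pi\int w^k\varphi(2\Phi-1)=1,\frac52,\frac{43}4,\frac{531}{8}$ for $k=1,3,5,7$, and $\sqrt\pi\int w^{k-1}\Phi(1-\Phi)=J_k/k$. After the $Z$ average, and in units of $1/\sqrt\pi$,
\be
\int\varphi^2\{1,p,p^2\}=\left\{\tfrac12,\tfrac23,\tfrac76\right\},\quad
\int g\varphi(2\Phi-1)\{1,p\}=\left\{\tfrac43,\tfrac{11}3\right\},\quad
\int\Phi(1-\Phi)\{1,g^2\}=\left\{1,\tfrac{503}{210}\right\}.
\ee
With $D=D_W+C$, Eq.~\eqref{T2} now gives
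\be\label{rho0matrix}
96\rho_0=\frac{256}{105}\Delta^2\|G_0\|^2+\frac83\Delta\,\im\langle G_0,D\rangle+\frac12\left(\|D\|^2-\|D_Y\|^2-\|D_Z\|^2\right)\;.
\ee

The derivatives follow from~\eqref{vertices} and $M\partial_{\bf W}=q_1s_2\partial_{{\bf k}_2}-q_2s_0\partial_{{\bf k}_1}$. For example, for $EE$ the unbarred diagram contributes $2i(2q_1s_2-2q_2s_0+u)\mathsf S$ to $MD$, and the barred one contributes the same with $q_1\leftrightarrow q_2$. The intermediate momenta cancel in every case. We find $D_Y=0$ and
\be
\begin{array}{c|cccc}
\epsilon_1\epsilon_2&EE&BB&EB&BE\\ \hline
MD&\;-4i(Q^2-u)\mathsf S\;&4iu\mathsf S&\;4q_2Q^2\mathsf N\;&\;4q_1Q^2\mathsf N\\
MD_Z&-4uQ\mathsf N&\;4Q(Q^2-u)\mathsf N\;&-4iq_1Q\mathsf S&-4iq_2Q\mathsf S
\end{array}
\ee
With $\Sigma=s_0^2+s_2^2+q_1^2+q_2^2$ this gives
\be
\|G_0\|^2=8\Sigma\;,\qquad M\,\im\langle G_0,D\rangle=8\left[Q^2\Sigma-u(s_0^2+s_2^2)\right]\;,\qquad \|D\|^2-\|D_Z\|^2=32u\;,
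\ee
and finally
\be\label{rho0}
\rho_0=\frac{q_1q_2}{6}+\frac{Q^2(s_0^2+s_2^2)}{9s_0s_2}-\frac{19}{315}\,\frac{Q^4\,\Sigma}{q_1q_2s_0s_2}\;.
\ee

For photon trident all three terms in~\eqref{rho0} are negative. For double Compton we use $u\le Q^2/4$ and $2s_0s_2\le s_0^2+s_2^2<\Sigma$. The first two terms then add up to less than $\frac{19}{576}Q^4\Sigma/(us_0s_2)$, so again $\rho_0<0$. Thus the direct and exchange parts never cancel beyond the leading order, and at any fixed point of the spectrum the one-step is negative for sufficiently small $\chi$.

Published coefficients provide an independent check. For double Compton at $q_1=q_2=1/3$ we have $\rho_0=-4181/17010$, and~\eqref{leading} becomes
\be
\mathbb P_{\rm one}\simeq-\frac{4181}{7560}\,\frac{3\alpha^2a_0\Delta\phi}{\sqrt2\,\pi^{3/2}}\sqrt\chi\,e^{-\frac{4}{3\chi}}\;.
\ee
In the same normalization, the next-to-leading exchange and direct coefficients given in~\cite{T} combine to $\frac{50021}{30240}-\frac{1907}{864}=-\frac{4181}{7560}$, in exact agreement.

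\subsection{Comparison with trident}

In this subsection $s_0=1$, $s_1$ and $s_2$ are the momenta of the final electrons, and $s_3$ is that of the positron. In one diagram a photon $(q,{\bf l})$ is emitted at a vertex $s_0\to s_1$ and later absorbed at a vertex $-s_3\to s_2$. In the other the electrons are interchanged and the photon is $(\bar q,\bar{\bf l})$. There is also an instantaneous term~\cite{DTtrident}.

The exponent has the form in~\eqref{diagram}, with $r_1=1/s_1-1/s_0$ and $r_2=1/s_2+1/s_3$. We use~\eqref{VW} with $\eta=\sqrt{r_1/r_2}$ and $\bar\eta=-\sqrt{\bar r_1/\bar r_2}$. At equal times ${\bf V}$ is symmetric in the two electrons, and both diagrams have ${\bf W}=(\bar q\,{\bf l}-q\,\bar{\bf l})/(r\sqrt{s_0s_1s_2s_3})$. The time orderings are again $W>w$ and $W<w$.

So~\eqref{amplitude} and~\eqref{prob} hold up to a $\chi$-independent factor, with $G\propto q^{-2}\sum_\epsilon\gamma_1\otimes\gamma_2$. Now $\bar G$ includes the Fermi sign and the permutation of the final spins, and $C$ is an imaginary combination of this permutation and the identity. The traces are real polynomials of the same degrees as before. The proof in Sec.~\ref{weightSec} therefore gives~\eqref{main} with $\rho$ analytic in $\mathbb C\setminus(-\infty,-y_*]$, except that $F$ has an additional multiple of $\Ai'(\xi)$.

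This term survives because $G\neq\bar G$ at the saddle point. At $s_1=s_2=s_3=1/3$, which dominates for $\chi\ll1$, Eq.~\eqref{saddleVertices} gives $G\propto\mathrm{diag}(3,1)\otimes\mathrm{diag}(-1,1)+4\,\mathsf N\otimes\mathsf N$. The squares of its entries sum to $36$, and its overlap with the permuted matrix is $26$. This reproduces the ratio $13/18$ of the exchange and direct one-step terms found in~\cite{DTtrident}.

\section{Small- and large-$\chi$ expansions}\label{expSec}

\subsection{Borel summability}

For $x\to0$ we have $A_n/A_0\simeq n!(3x)^n$, and each $\sqrt\xi A_n$ has an asymptotic expansion of the form $x^{n+1/2}e^{-2/(3x)}$ times a power series. Taylor's theorem for $\rho$ and the positivity of $\mathcal K$ give
\be\label{matching}
F=\sum_{n=0}^N\rho_nA_n+\mathcal O(A_{N+1})\;.
\ee
Thus $\rho_0,\dots,\rho_N$ and the first $N+1$ small-$\chi$ coefficients determine each other through a triangular linear system.

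Next we use $-\Ai'(z)=zK_{2/3}(\frac23z^{3/2})/(\pi\sqrt3)$ and~\cite[\S10.32]{DLMF}
\be
K_{2/3}(z)=\int_1^\infty\ud B\,e^{-zB}\psi(B)\;,\qquad\psi(B)=\frac{\cosh(\frac23\,\mathrm{arcosh}\,B)}{\sqrt{B^2-1}}\;.
\ee
Substituting $1-y=S^{-2\vartheta}$ and $B=S^{1-\vartheta}$ turns~\eqref{main} into a Laplace transform,
\be\label{Laplace}
\mathbb P_{\rm one}=\frac{2\mathcal N}{\pi\sqrt3\,x}\int_1^\infty\ud S\,e^{-\frac{2S}{3x}}\mathcal B(S)\;,\qquad
\mathcal B(S)=\ln S\int_0^1\ud\vartheta\,S^{-\vartheta}\rho(1-S^{-2\vartheta})\,\psi(S^{1-\vartheta})\;.
\ee
The function $\sqrt{\ln B}\,\psi(B)$ is analytic for $|\arg B|<\pi$. For $|\arg S|<\pi$, the argument of $\rho$ reaches the cut only if $S$ is real and $S\le1-r_*/r$. Hence $\mathcal B(S)/\sqrt{S-1}$ is analytic for $S\notin(-\infty,1-r_*/r]$. It grows at most as a power for $\re S\ge1$, where the argument of $\rho$ stays in the disc $|1-y|\le1$.

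Eq.~\eqref{Laplace} therefore expresses the exact result as the Borel sum of its small-$\chi$ series. Here the $n$th coefficient is divided by $\Gamma(n+3/2)$. Dividing by $n!$ instead amounts to a half-derivative along rays from $S=1$, which preserves the domain of analyticity. In the usual Borel variable $t=\frac23r(S-1)$, all singularities lie on
\be
t\le-\tfrac23r_*\;.
\ee
This is the analyticity on which the conformal map in~\cite{T} relies. For double Compton at $q_1=q_2=1/3$ we have $r_*=1/2$, and the end point $-1/3$ is the value obtained there by a fit.

\subsection{Convergence of the large-$\chi$ expansion}

For real $c$, Eq.~\eqref{ray} defines an entire function of $\xi$. To bound it we use $|\Ai_{-a}(z)|\le{\rm const}\,(1+|z|)^{a/2}\exp(-\frac23\re z^{3/2})$ for $|\arg z|\le\pi$~\cite[\S9.7]{DLMF}. The quantity $\re(\xi+R^2)^{3/2}$ does not decrease with $R$, and it exceeds a fixed positive multiple of $R^3$ once $R^2>4|\xi|$. It follows that $F$ is entire and that $|F(\xi)|$ is at most $\exp(\frac23|\xi|^{3/2})$ times a polynomial in $|\xi|$. Cauchy's estimate on the circle $|\xi|=k^{2/3}$ then gives, for some fixed $p$,
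\be\label{largechi}
\mathbb P_{\rm one}=\mathcal N\sum_{k=0}^\infty F_k\left(\frac r\chi\right)^{\frac{2k+1}{3}}\;,\qquad |F_k|\le{\rm const}\;k^{p}\left(\frac ek\right)^{2k/3}\quad(k\geq1)\;.
\ee
The large-$\chi$ series thus has no logarithms and converges to the exact result for every $\chi>0$. Ref.~\cite{T} suggested convergence for $\chi$ above some threshold, and we see that there is no threshold. The argument also applies to the direct and exchange parts separately, and to trident.

\section{Resummation for all $\chi$}\label{resumSec}

The resummation functions introduced in~\cite{T} are
\be
f_n=\frac{\sqrt3\,\Gamma(n+\frac43)}{2\pi}\sqrt\xi\,G_{13}^{30}\left(\begin{matrix}n+\frac43\\0,\frac13,\frac23\end{matrix}\bigg|\frac{\xi^3}{9}\right)=\frac{3^{1/3}\Gamma(n+\frac43)}{n!}\sqrt\xi\,A_n(\xi)\;,
\ee
where the second equality follows from~\eqref{Mellin}. By~\eqref{matching}, matching a sum of $f_n$ to the small-$\chi$ expansion is the same as replacing $\rho$ in~\eqref{main} by its Taylor polynomial.

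Since $\mathcal K>0$ on $0<y<1$, we have $A_n^{1/n}\to1$. Eq.~\eqref{radius} then shows that this sum converges if $y_*>1$, and that it diverges for every $\chi$ if $y_*<1$, that is, if $r_*<(1-2^{-1/2})r$. The main examples in~\cite{T}, $q_1=q_2=1/3$ and $s_e=s_p=1/3$, both have $r_*=r/4$ and $y_*=7/9$. This accounts for the difficulty with small-$\chi$ coefficients reported there.

We can keep the same functions if we replace the Taylor polynomial by one that converges on all of $[0,1]$. For this we borrow the Chebyshev acceleration of Cohen, Rodriguez Villegas and Zagier~\cite{CRZ}. With $T_N$ the Chebyshev polynomial and $N\geq1$, let
\be
\Pi_N(\zeta)=\frac{T_N(1+2y_*\zeta)}{T_N(1+2y_*)}=\sum_{j=0}^N\Pi_{Nj}\zeta^j\;,\qquad
\Pi_{Nj}=\frac{N}{N+j}\binom{N+j}{2j}\frac{(4y_*)^j}{T_N(1+2y_*)}\;.
\ee
Our resummation is
\be\label{resum}
F^{[N]}(\xi)=\sum_{n=0}^Nd_{Nn}\,\rho_nA_n(\xi)\;,\qquad d_{Nn}=\sum_{j=n}^N\Pi_{Nj}\in(0,1]\;.
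\ee
Its only input is $y_*$ and the first $N+1$ small-$\chi$ coefficients. Define
\be
z_*=\left(\sqrt{1+y_*}-\sqrt{y_*}\right)^2<1\;.
\ee
We will show that for every $z$ with $z_*<z<1$ there is a constant $C_z$, independent of $N$ and $\chi$, such that
\be\label{error}
\big|F(\xi)-F^{[N]}(\xi)\big|\le C_z\,z^NA_1(\xi)\le C_z\,z^NA_0(\xi)\qquad\text{for all }0<\chi<\infty\;.
\ee
The function $\sqrt\xi A_0$ scales as $\sqrt\chi\,e^{-2r/(3\chi)}$ at small $\chi$ and as $\chi^{-1/3}$ at large $\chi$. So the error is small on the natural scale of the probability at both ends.

To prove~\eqref{error}, note that $\rho(1/\zeta)$ is analytic outside the segment $[-1/y_*,0]$, including at infinity. Let $\mathcal E$ be the ellipse around this segment given by $1+2y_*\zeta=(\omega+1/\omega)/2$ with $|\omega|=z/z_*$. It does not enclose $\zeta=1$. On and inside $\mathcal E$ we have $|T_N(1+2y_*\zeta)|\le(z/z_*)^N$, while $T_N(1+2y_*)\ge z_*^{-N}/2$. Hence $|\Pi_N|\le2z^N$ there. For $0\le y\le1$, Cauchy's formula gives
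\be
\rho(y)-\sum_{n=0}^j\rho_ny^n=\oint_{\mathcal E}\frac{\ud\zeta}{2\pi i\,\zeta}\,\rho(1/\zeta)\frac{(\zeta y)^{j+1}}{1-\zeta y}\;.
\ee
We multiply by $\Pi_{Nj}$ and sum over $j$, using $\Pi_N(1)=1$:
\be
\rho(y)-\sum_{n=0}^Nd_{Nn}\rho_ny^n=y\oint_{\mathcal E}\frac{\ud\zeta}{2\pi i}\,\rho(1/\zeta)\frac{\Pi_N(\zeta y)}{1-\zeta y}\;.
\ee
The point $\zeta y$ lies on or inside $\mathcal E$, so the modulus of the right-hand side is at most $C_zz^Ny$. Integrating against the positive kernel $\mathcal K$ gives~\eqref{error}.

The resummation also reproduces every large-$\chi$ coefficient. To see this, note that $\Ai_m$ is positive and decreasing on $\xi\ge0$ for $m\ge0$, with $\Ai_m(0)$ given by the residue of~\eqref{Mellin} at $s=0$. For fixed $m$, $\sup_{\xi\ge0}|\partial_\xi^mA_n|$ therefore grows at most as a power of $n$. The derivatives of $F$ are bounded on $\xi\geq0$ by~\eqref{ray}. So $\delta F=F-F^{[N]}$ obeys $\sup|\partial^m_\xi\delta F|\le{\rm const}\,L^N$, with $L$ independent of $m$. The Landau--Kolmogorov inequality on the half-line~\cite{DeVore} states that, for $k<m$,
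\be
\sup|\partial_\xi^k\delta F|\le c_{km}\,\big(\sup|\delta F|\big)^{1-k/m}\big(\sup|\partial^m_\xi\delta F|\big)^{k/m}\;.
\ee
Taking $m$ large and evaluating at $\xi=0$, we find for each fixed $k$ and every $z>z_*$
\be\label{Fk}
F_k=\frac{(-1)^k3^{(k-1)/3}}{k!}\sum_{n=0}^N\frac{n!\,d_{Nn}\,\rho_n}{\Gamma\left(n+\frac{4-k}{3}\right)}+\mathcal O(z^N)\;.
\ee
The large-$\chi$ coefficients, some of which required numerical integration in~\cite{T}, are thus limits of explicit linear combinations of the small-$\chi$ coefficients.

For the two examples above $z_*=(4-\sqrt7)^2/9\approx0.20$, so asymptotically each new coefficient lowers the error bound by a factor of almost five. For a pulse, the bound can be integrated over $\phi$, because $C_z$ does not depend on $\chi$. For trident one first subtracts the $\Ai'$ term, which is fixed by the leading small-$\chi$ coefficient, and then applies~\eqref{resum} to the rest.

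\section{Conclusions}\label{conclSec}

We have shown that the whole $\chi$ dependence of the LCF one-step terms in photon trident and double Compton scattering is given by one Airy transform. Its weight is analytic apart from a cut, whose end point is set by the smallest of the four vertex parameters $r_1,r_2,\bar r_1,\bar r_2$. The exchange term cannot produce singularities off this cut, because its phase lies between those of the direct terms. We have proved that the small-$\chi$ series is Borel summable and that the large-$\chi$ series converges for all $\chi$. We have also found when the linear Meijer-G sum of~\cite{T}, matched at small $\chi$, diverges, and shown that explicit damping factors make it converge geometrically and uniformly in $\chi$. The leading term of the total one-step is given for all momenta by~\eqref{leading} and~\eqref{rho0}.

These results concern the unpolarized spectrum at fixed longitudinal momenta. The weight is an angular integral of hypergeometric functions, which we have not reduced to elementary form. We have not evaluated the constant $C_z$ or tested~\eqref{resum} numerically, so the fitted resummations in~\cite{T} may well be more accurate at low orders. The rate $z_*$ tends to one as $r_*/r\to0$, for example when one photon becomes soft. A treatment of the integrated probabilities would therefore need a separate analysis of the edges of the spectrum.

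\end{document}
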